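# Approximation schemes for Max $k$-Weight CSP over every finite domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Max $k$-Weight CSP one maximizes the weight of satisfied constraints while making at most $k$ variables nonzero. Kar, Saha and Sahu classified the Boolean relational languages that admit an efficient parameterized approximation scheme (EPAS). They asked for faster algorithms and for a classification over larger domains.

We prove a decidable dichotomy for all finite domains and all nonnegative valued constraints: either the problem has a parameterized approximation scheme, or any such scheme yields one for Densest $k$-Subgraph. For Boolean languages, and for languages with fixed-value constraints over any finite domain, we obtain an explicit EPAS dichotomy under $\mathsf{FPT}\ne\mathsf{W[1]}$. For Boolean relations of arity $d$, our algorithm improves the parameter dependence from $2^{O(d+k\log(1+dk/\varepsilon))}$ to $2^{O(k\log(2d/\varepsilon))}$. Finally, we exhibit a relation on five elements that has an approximation scheme but no EPAS unless $\mathsf{FPT}=\mathsf{W[1]}$.

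## 1. Introduction

### 1.1 The problem and previous results

Let $D$ be a finite set with $0\in D$ and $|D|\ge2$. A *language* $\Gamma$ is a finite set of functions $f:D^r\to\mathbb Q\cap[0,1]$ with $1\le r\le d$. The upper bound $1$ is only a normalization. Relations are identified with their indicator functions.

An instance of Max $k$-Weight CSP$(\Gamma)$ has a set $V$ of $n$ variables, a budget $k$, and a list of constraints. A constraint $C$ applies some $f_C\in\Gamma$ to pairwise distinct variables and has a rational weight $w_C\ge0$. The task is to maximize
$$F(\sigma)=\sum_C w_Cf_C(\sigma)$$
over assignments $\sigma:V\to D$ with $|\sigma|\le k$. Here $|\sigma|$ is the size of the *support* of $\sigma$, the set of its nonzero variables. We write $\sigma|A$ for the assignment that agrees with $\sigma$ on $A$ and is $0$ elsewhere, and similarly for tuples. Assignments with disjoint supports are combined with $+$.

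Let $N$ be the input length. A *parameterized approximation scheme* (PAS) finds a $(1-\varepsilon)$-approximate solution in time $t(k,\varepsilon)N^{c(\varepsilon)}$, with $t$ computable. It is an *EPAS* if $c$ is constant.

The best previous classification is due to Kar, Saha and Sahu [6]. It covers Boolean relations, and depends on the nonempty relations that reject the zero tuple.

- If all of these are *Direct*, there is an EPAS with running time $2^{O(d+k\log(1+dk/\varepsilon))}N^{O(1)}$.
- If all are *Rooted*, there is an EPAS with running time $2^{O(k\log(1+dk/\varepsilon))}N^{O(1)}$.
- Otherwise there is no EPAS unless $\mathsf{FPT}=\mathsf{W[1]}$.

Their reduction has relative gap $1/\mathrm{poly}(k)$, so it does not address any fixed $\varepsilon$. Running times single-exponential in $k$ were known for particular problems, such as $(1/\varepsilon)^{O(k)}$ for Partial Vertex Cover [7] and $(d/\varepsilon)^{O(k)}$ for Maximum Coverage with frequency $d$ [10]. Classifications over larger domains concern different problems: satisfying all constraints with a given solution size [1], or Max CSP without a budget [2].

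### 1.2 New results

An *expression* is a nonnegative rational combination of terms $f(v_1,\dots,v_r)$ with $f\in\Gamma$. Each $v_i$ is a variable or the constant $0$, and no variable is repeated within a term.

**Definition.** A *gadget* has disjoint finite sets of variables $Y$ (*pins*), $Z\neq\varnothing$ (*private variables*) and $X$ (*hubs*), together with expressions $h(y)$ and $g(y,z,x)$ such that $g(y,0,x)=0$ for all $y,x$. Its *rate* is
$$\Phi(y,z,x)=h(y)+\frac{g(y,z,x)}{|z|}\qquad(z\ne0).$$
The language $\Gamma$ is **hub-free** if the rate of every gadget attains its maximum at some point with $x=0$.

Informally, hubs earn nothing by themselves. In a hub-free language they also never improve the best return per unit of budget, even when they cost nothing.

Let DkS denote edge-weighted Densest $k$-Subgraph, which is the problem for the Boolean language $\{\mathrm{AND}\}$. Call $\Gamma$ **DkS-hard** if a PAS for $\Gamma$ yields a PAS for DkS, and an EPAS for $\Gamma$ yields an EPAS for DkS.

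An EPAS for DkS decides Clique. Hence a DkS-hard language has no EPAS unless $\mathsf{FPT}=\mathsf{W[1]}$ [3]. It also has no PAS under the Strongish Planted Clique Hypothesis, which excludes even an $o(k)$-approximation of DkS in fixed-parameter time [9].

**Theorem 1 (all finite domains).** Let $\Gamma$ be any language.

1. If $\Gamma$ is hub-free, it has a deterministic PAS with running time $t(k,\varepsilon)N^{O_\Gamma(1/\varepsilon)}$.
2. Otherwise $\Gamma$ is DkS-hard.
3. Whether $\Gamma$ is hub-free is decidable.

For a large class of languages the criterion has a combinatorial form. Adapting terminology from [6], call $f$ *zero-free* if $f(0,\dots,0)=0$. A coordinate $i$ of a zero-free $f$ is a *witness* if $f$ is positive on some tuple with support $\{i\}$. The other coordinates are *controls*.

Let $\sim$ be a symmetric and transitive relation on $D\setminus\{0\}$, not necessarily reflexive. Partition the nonzero witness coordinates of a tuple $\alpha$ into *blocks*, putting distinct $i,j$ together exactly when $\alpha_i\sim\alpha_j$.

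**Definition.** $\Gamma$ is **separable** if there is one such relation $\sim$ for which
$$f(\alpha)\le\sum_{j=1}^t f\big(\alpha|(B_j\cup T_j)\big)\tag{1}$$
holds for every zero-free $f\in\Gamma$, every tuple $\alpha$ with blocks $B_1,\dots,B_t$ ($t\ge0$), and all sets $T_1,\dots,T_t$ of controls.

For Boolean relations there are two choices of $\sim$. Taking $1\sim1$ gives exactly the Direct condition of [6]. Taking $\sim$ empty gives exactly the Rooted condition.

Let $\kappa$ be the least positive value of a function in $\Gamma$, so $\kappa=1$ for relations.

**Theorem 2 (single-exponential EPAS dichotomy).**

1. Every separable language has a deterministic EPAS with running time
$$\big(d|D|/(\kappa\varepsilon)\big)^{O(k)}N^{O(1)}.$$
2. Suppose that $|D|=2$, or that $\Gamma$ contains the unary relation $\{a\}$ for every $a\neq0$. Then $\Gamma$ is separable if and only if it is hub-free. Consequently, such a language either has the EPAS above or is DkS-hard.

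The constants in part 1 are absolute, and the algorithm accesses the functions only by evaluating them. It therefore also applies when $d$ is part of the input.

For Boolean relations, Theorem 2 strengthens both sides of the dichotomy in [6]. It removes the factors $k^{O(k)}$ and $2^{O(d)}$ from the running time. It also replaces the $1/\mathrm{poly}(k)$-gap reduction by one that preserves constant gaps.

The next result shows that "PAS" cannot be replaced by "EPAS" in Theorem 1.

**Theorem 3.** There is a relation $R$ on a five-element domain such that $\{R\}$ has a PAS, but has no EPAS unless $\mathsf{FPT}=\mathsf{W[1]}$.

**Scope.** Theorem 1 determines exactly which languages have a PAS, provided that DkS has none. This proviso is necessary, because $\{\mathrm{AND}\}$ is itself not hub-free. Outside the class in Theorem 2(2), we do not determine which hub-free languages have an EPAS. Our hard instances can be made unweighted by repeating constraints, but we do not obtain the pairwise distinct scopes achieved in [6].

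## 2. Algorithmic tools

Call $\Gamma$ *accessible* if every zero-free $f\in\Gamma$ vanishes on all tuples whose witness coordinates are zero.

**Lemma 4.** Separable languages and hub-free languages are accessible.

*Proof.* For separable languages this is (1) with $t=0$.

Now suppose that a zero-free $f$ is positive on a tuple $\alpha$ supported on controls. Choose $\alpha$ with inclusion-minimal support $A$. Then $|A|\ge2$, and $f$ vanishes on all tuples supported on a proper subset of $A$. Form a term $g$ by putting a hub in one coordinate of $A$, private variables in the others, and $0$ outside $A$. With $h=0$ this is a gadget. Its rate is zero whenever $x=0$ and is positive at $\alpha$. So $\Gamma$ is not hub-free. ∎

Throughout Sections 2 and 3, $\Gamma$ is accessible and $1\le k\le n$. A variable is a *witness of $C$* if $f_C$ is zero-free and the variable occupies a witness coordinate. Let $M(v)$ be the total weight of constraints with witness $v$, and put $M(A)=\sum_{v\in A}M(v)$. Let $w_0$ be the total weight of constraints that are not zero-free. Define
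$$W=w_0+\max_{|A|\le k}M(A),\qquad q=\left\lceil\frac{16d^2|D|}{\kappa\varepsilon}\right\rceil .$$

The following lemma adapts the bound on single-variable scores in [6].

**Lemma 5.** $W\le(4d|D|/\kappa)\,\mathrm{OPT}$. Hence $4dW/q\le\varepsilon\,\mathrm{OPT}$.

*Proof.* Let $A$ attain the maximum in $W$. Independently make each variable of $A$ nonzero with probability $1/(2d)$, choosing its nonzero value uniformly. Set all other variables to $0$. Every outcome is feasible.

A constraint that is not zero-free receives the zero tuple with probability at least $1/2$, and then has value at least $\kappa$. Next let $v\in A$ be a witness of $C$. With probability at least $1/(4d|D|)$, the variable $v$ is the only nonzero variable of $C$ and $f_C\ge\kappa$. For fixed $C$, these events are disjoint for different $v$. The expected value is therefore at least $\kappa W/(4d|D|)$. ∎

### 2.1 Growing sets in batches

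Branching on one influential variable at a time, as in [5, 6], costs a factor $\mathrm{poly}(k)$ per variable. We instead guess variables in batches that are dense in a prefix of a sorted list.

Let $A\subseteq V$, and let $\mathcal K$ be a family of constraints with total weight $w(\mathcal K)$. Let $p(v)$ be the weight of the members of $\mathcal K$ containing $v$. List $V\setminus A$ in nonincreasing order of $p$, breaking ties in a fixed way. A *step* adds to $A$, for some $t\ge1$, exactly $t$ of the first $qt$ variables of the list. If the list is shorter than $qt$, all of it is available.

A step is specified by $t$ and one of at most $\binom{qt}{t}\le(eq)^t$ sets of positions. There are $2^k$ sequences of positive integers with sum at most $k$. Hence
$$\text{there are at most }(2eq)^k\text{ specifications of step sequences adding at most }k\text{ variables.}\tag{2}$$

**Lemma 6.** Let $T\subseteq V\setminus A$. If no step adds only elements of $T$, then the members of $\mathcal K$ that meet $T$ have total weight at most $d\,w(\mathcal K)/q$.

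*Proof.* The $t$-th element of $T$ in the list has position greater than $qt$, since otherwise the first $t$ elements of $T$ form a step. Its $p$-value is thus at most the average of $p$ over positions $q(t-1)+1,\dots,qt$. Summing over $t$ gives
$$\sum_{v\in T}p(v)\le\frac1q\sum_vp(v)\le \frac{d\,w(\mathcal K)}q .\qquad∎$$

We use two kinds of steps.

**Clusters.** A *cluster* is a set of at most $k$ variables obtained from a singleton by steps in which $\mathcal K$ consists of the constraints with a witness in the current set. A *fragment* is an assignment whose support is contained in a cluster. By (2), there are at most $n(2eq)^k$ clusters. Since $|D|\le q$, all fragments can be listed in time $q^{O(k)}N^{O(1)}$.

**Lemma 7.** Every $S\subseteq V$ with $|S|\le k$ has a partition into clusters such that the *split* constraints, those with witnesses in two different parts, have total weight at most $dW/q$.

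*Proof.* Start from any variable of $S$ and take steps inside $S$ for as long as possible. This gives a cluster $A_1$. Repeat inside $S\setminus A_1$ to obtain $A_2$, and so on. By Lemma 6, the constraints that have a witness in $A_i$ and meet a later part weigh at most $dM(A_i)/q$. Every split constraint is counted for some $i$, and $\sum_iM(A_i)\le W$. ∎

**Pins.** A set $Y$ *owns* $C$ if $f_C$ is not zero-free, or if $C$ has a witness in $Y$. A *pin step* from $Y$ is a step in which $\mathcal K$ consists of the constraints owned by $Y$.

For $Y\subseteq S$ with $|S|\le k$, call $Y$ *closed in $S$* if no pin step stays inside $S$. The constraints owned by $Y$ weigh at most $W$. So if $Y$ is closed in $S$, Lemma 6 shows that
$$\text{the constraints owned by }Y\text{ that meet }S\setminus Y\text{ weigh at most }dW/q.\tag{3}$$
This replaces the degree-threshold argument of [6, 8].

### 2.2 Packing fragments

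The procedure $\mathrm{Pack}(Y,y;s_1,\dots,s_m)$ takes a set $Y$, an assignment $y$ supported in $Y$, and nonnegative integers $s_i$, where $m\le k$ and $|Y|+\sum_i s_i\le k$. For a fragment $z$ whose support avoids $Y$, put
$$\operatorname{gain}(z)=\sum_{C\text{ not owned by }Y}w_Cf_C(y+z).$$
By accessibility, only constraints with a witness in $\operatorname{supp}z$ contribute. Thus
$$\operatorname{gain}(z)\le M(\operatorname{supp}z).\tag{4}$$

For $i=1,\dots,m$ and $j=1,\dots,q$ in turn, the procedure chooses a fragment $z_{ij}$ of maximum gain subject to two conditions: $|z_{ij}|\le s_i$, and its support avoids $Y$ and all previously chosen supports. The zero fragment is always eligible.

The procedure outputs the best of the $q^m$ feasible assignments $y+z_{1j_1}+\dots+z_{mj_m}$. It also returns the union $K$ of the supports of all $z_{ij}$. We have $|K|\le qk$, and the running time is $q^{O(k)}N^{O(1)}$. Selecting surplus candidates and then subsampling follows the idea of the approximate kernel in [7].

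**Lemma 8.** Let $z_1,\dots,z_m$ be fragments with $|z_i|\le s_i$ whose supports avoid $Y\cup K$. They may overlap or coincide. Then the output of Pack has value at least
$$F(y)+\sum_i\operatorname{gain}(z_i)-dW/q.$$

*Proof.* The fragment $z_i$ was eligible whenever some $z_{ij}$ was chosen. So $\operatorname{gain}(z_{ij})\ge\operatorname{gain}(z_i)$.

Choose $\zeta_i$ from $z_{i1},\dots,z_{iq}$ uniformly and independently, and let $\tau=y+\sum_i\zeta_i$. Define two kinds of conflict.

- $C$ is a *conflict for $Y$* if $Y$ owns it and it meets the support of some $\zeta_i$.
- $C$ is a *conflict for $i$* if it has a witness in $\operatorname{supp}\zeta_i$ and meets $\operatorname{supp}\zeta_{i'}$ for some $i'\ne i$.

Let $\Delta$ be the total weight of conflicts, counted once for $Y$ and once for each $i$. We claim that
$$F(\tau)\ge F(y)+\sum_i\operatorname{gain}(\zeta_i)-\Delta .$$

We check this constraint by constraint, using $0\le f_C\le1$. A constraint owned by $Y$ contributes to no gain, and $f_C(\tau)=f_C(y)$ unless it is a conflict for $Y$. A constraint not owned by $Y$ contributes nothing to $F(y)$. If it meets at most one of the chosen supports, its contribution to $F(\tau)$ equals its total contribution to the gains. Otherwise it is a conflict for every $i$ to whose gain it contributes. This proves the claim.

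A given variable lies in a chosen support with probability at most $1/q$. The same holds for the supports with index $i'\neq i$ after conditioning on $\zeta_i$. Therefore
$$\mathbb E\Delta\le\frac dq\Big(w_0+M(Y)+\mathbb E\sum_iM(\operatorname{supp}\zeta_i)\Big)\le\frac{dW}q .$$
Some outcome has $\Delta\le dW/q$, which proves the lemma. ∎

## 3. The two algorithms

Fix an optimal assignment $\sigma$ with support $S$, and a partition $A_1,A_2,\dots$ of $S$ given by Lemma 7. By Lemma 5, it suffices to find a solution of value at least
$$\mathrm{OPT}-(3d+1)W/q.\tag{5}$$

### 3.1 Proof of Theorem 2(1)

Refine the partition: keep distinct variables $u,v$ of the same cluster together exactly when $\sigma(u)\sim\sigma(v)$. Call the resulting parts $P_1,\dots,P_m$.

We first describe a run that has access to $\sigma$ and these parts. Start with $Y=\varnothing$ and perform $q$ rounds.

1. Extend $Y$ by pin steps inside $S$ until it is closed in $S$.
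2. Run $\mathrm{Pack}(Y,\sigma|Y;\,|P_1\setminus Y|,\dots,|P_m\setminus Y|)$. Record its output, and let $K$ be the returned set.
3. Add $S\cap K$ to $Y$.

**Enumerating the runs.** At most $k$ variables ever enter $Y$. The entire run is determined by the following data.

- The pin steps and the round of each. By (2), there are at most $(2eq)^kq^k$ possibilities.
- The sets $S\cap K$. Together they occupy at most $k$ positions in $q$ lists of length at most $qk$, giving at most $(eq^2)^k$ possibilities.
- The values of the variables entering $Y$, with at most $|D|^k$ possibilities.
- The numbers $|P_i\setminus Y|$ in every round. To specify them, give the sequence $(|P_i|)_i$. Then, for each of the at most $k$ places in these parts, give the first round in which it lies in $Y$ at step 2, or "never". This gives at most $2^k(q+1)^k$ possibilities.

The algorithm tries all $q^{O(k)}$ choices of data, discards those that lead to an invalid operation, and returns the best recorded solution. Its running time is $q^{O(k)}N^{O(1)}$, as required.

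**Value of the correct run.** The sets $S\cap K$ from different rounds are disjoint. So in some round $M(S\cap K)\le W/q$. In that round put
$$y=\sigma|Y,\qquad z_i=\sigma|\big(P_i\setminus(Y\cup K)\big).$$
These $z_i$ are fragments satisfying the hypotheses of Lemma 8.

Set aside the constraints in (3), the constraints split by the original partition $(A_i)$, and the constraints with a witness in $S\cap K$. Their total weight is at most $(2d+1)W/q$. Let $C$ be any other constraint.

If $Y$ owns $C$, then $f_C(\sigma)=f_C(y)$.

Otherwise, the witnesses of $C$ in $S$ lie in one cluster and avoid $Y\cup K$. Let $\alpha$ be the tuple that $\sigma$ gives to $C$. The blocks of $\alpha$ are the nonempty intersections of these witnesses with the parts $P_i$. If $P_i$ gives the block $B$, then $y+z_i$ gives $C$ the tuple $\alpha|(B\cup T)$ for some set $T$ of controls. By (1), $f_C(\sigma)\le\sum_if_C(y+z_i)$.

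Summing over constraints,
$$F(y)+\sum_i\operatorname{gain}(z_i)\ge\mathrm{OPT}-(2d+1)W/q.$$
Lemma 8 now gives (5). ∎

### 3.2 Proof of Theorem 1(1)

Define a recursive procedure $\mathrm{Search}(Y)$, omitting all calls on sets larger than $k$.

1. For every $y$ supported in $Y$, and all integers $1\le s\le k$ and $m\ge0$ with $sm\le k-|Y|$, run $\mathrm{Pack}(Y,y;s,\dots,s)$ with $m$ copies of $s$. Record its output. Call $\mathrm{Search}(Y\cup\{v\})$ for every $v$ in the returned set $K$.
2. Call $\mathrm{Search}(Y')$ for every $Y'$ obtained from $Y$ by one pin step.

Run Search on every union of at most $q$ clusters, including the empty union, and return the best recorded solution. The recursion has depth at most $k$ and branching $q^{O(k)}$. The total time is $q^{O(k^2+kq)}N^{q+O(1)}$, where $q=O_\Gamma(1/\varepsilon)$.

**A good call.** Let $Y_0$ be the union of the parts $A_i$ with $M(A_i)>W/q$. There are fewer than $q$ such parts, so Search is called on $Y_0$.

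Among the sets $Y$ with $Y_0\subseteq Y\subseteq S$ on which Search is called, choose a maximal one. By maximality, $Y$ is closed in $S$, and every set $K$ computed in this call is disjoint from $S$.

If $Y=S$, then $\sigma$ is recorded with $m=0$. Assume therefore that $Z=S\setminus Y$ is nonempty. Put $P_i=A_i\setminus Y$. Since $Y_0\subseteq Y$, we have $M(P_i)\le W/q$ for all $i$.

**A gadget from the optimum.** Take pins $Y$, private variables $Z$, and a disjoint copy $X$ of $Z$ as hubs. Let $h(y)=F(y)/|Z|$, with all variables outside $Y$ replaced by $0$.

To define $g_i$, take the weighted sum of the constraints not owned by $Y$ whose witnesses in $S$ form a nonempty subset of $P_i$. In this sum, replace the variables outside $S$ by $0$, and replace those in $Z\setminus P_i$ by their copies in $X$. Put $g=\sum_ig_i$. Every witness coordinate holds a private variable or $0$, so $g(y,0,x)=0$ by accessibility. Thus we have a gadget.

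Give every variable and its copy the value from $\sigma$. At this point, $|Z|\Phi$ includes the contribution to $F(\sigma)$ of every constraint, except possibly the split constraints and those in (3). Since $\Gamma$ is hub-free, there are therefore $y$ and $z\ne0$ with
$$F(y)+|Z|\,\frac{g(y,z,0)}{|z|}\ge\mathrm{OPT}-\frac{2dW}q.\tag{6}$$

**Filling the budget.** Compute gains with respect to $(Y,y)$. Then $g_i(y,z,0)\le\operatorname{gain}(z|P_i)$, and both sides vanish if $z|P_i=0$. By averaging, some nonzero fragment $\zeta=z|P_i$ satisfies
$$\frac{\operatorname{gain}(\zeta)}{|\zeta|}\ge\frac{g(y,z,0)}{|z|}.$$
By (4), $\operatorname{gain}(\zeta)\le W/q$. Take $s=|\zeta|$ and $m=\lfloor|Z|/s\rfloor$. Then (6) gives
$$F(y)+m\operatorname{gain}(\zeta)\ge\mathrm{OPT}-(2d+1)W/q.$$

The call $\mathrm{Search}(Y)$ runs Pack with these $y,s,m$. The support of $\zeta$ lies in $S\setminus Y$, so it avoids $Y\cup K$. Lemma 8 with $z_1=\dots=z_m=\zeta$ gives (5). ∎

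## 4. Hardness: proof of Theorem 1(2)

We first show that the constant $0$ can be simulated.

**Lemma 9.** Let $F$ be an expression on $V$ with weights at most $w$, let $k'$ be a budget, and let $\eta>0$. There is an instance over $\Gamma$, with $\lceil k'w/\eta\rceil$ constraints for each term of $F$, whose objective $F'$ has two properties.

- $F'$ agrees with $F$ when the new variables are zero.
- $F'(\tau)\le F(\tau|V)+\eta$ whenever $|\tau|\le k'$.

*Proof.* Replace each term by $\ell=\lceil k'w/\eta\rceil$ copies, each carrying $1/\ell$ of its weight. Replace every occurrence of $0$ by a fresh variable. At most $k'$ copies contain a nonzero fresh variable, and each of them gains at most $w/\ell$. ∎

**Normalizing the gadget.** Suppose that $\Gamma$ is not hub-free. Choose a violating gadget with $|Z|+|X|$ minimum, and scale it so that $\max\Phi=1$. Clearly $X\ne\varnothing$.

Every maximizer is nonzero on all of $Z\cup X$. Otherwise we could substitute $0$ for a variable on which some maximizer vanishes and obtain a smaller violating gadget. Hence there is a rational $\delta\in(0,1]$ such that, for all $y,z,x$,
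$$g(y,z,x)\le(1-h(y))|z|-\delta|z|\cdot\mathbf 1[(z,x)\text{ has a zero entry}].\tag{7}$$
Taking $x=0$ and $z\ne0$ also gives $\delta\le1-h(y)\le1$.

**Construction.** Take a DkS instance with $k\ge2$, and a rational $0<\theta<1/18$. Merge parallel edges, and let $w>0$ be the largest weight. The optimum is at least $w$. So rounding the weights down to multiples of $\theta w/k^2$ loses at most a $\theta$ fraction of the optimum.

We may therefore work with an unweighted multigraph whose optimum $m$ satisfies $1\le m\le k^4/\theta$. We try all values of $m$.

Choose positive integers $J,L$, depending only on $k,m,\theta$ and the gadget, such that
$$B:=|Z|Jm\quad\text{and}\quad H:=|X|Lk\qquad\text{satisfy}\qquad H=\delta\theta^2B,\quad|Y|\le\theta H.$$
Use one copy of $Y$, $L$ copies of $X$ for each vertex, and $J$ copies of $Z$ for each edge. The budget is $B+H+|Y|$, and the objective is the expression
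$$F=B\,h(y)+\sum_{e=uv}\sum_{i=1}^J\frac1{2L}\sum_{j=1}^L\big(g(y,z_{e,i},x_{u,j})+g(y,z_{e,i},x_{v,j})\big).$$

**Completeness.** Take at most $k$ vertices spanning $m$ edges. Put one fixed maximizer of $\Phi$ on the pins and on all copies belonging to these vertices and edges. Set everything else to $0$. This assignment is feasible and has value $Bh(y)+B(1-h(y))=B$.

**Soundness.** Consider a feasible assignment with $F\ge B-\delta\theta H$. Let $B'$ and $H'$ be its numbers of nonzero private variables and nonzero hubs. For $e=uv$, let $\phi_{e,i}$ be the fraction of the $2L$ pairs $(z_{e,i},x_{u,j})$ and $(z_{e,i},x_{v,j})$ that have a zero entry. Put $\Delta=\sum_{e,i}\phi_{e,i}|z_{e,i}|$.

By (7), $F\le B-(B-B')(1-h(y))-\delta\Delta$. Therefore
$$(B-B')(1-h(y))+\delta\Delta\le\delta\theta H.\tag{8}$$
Since $1-h(y)\ge\delta$, this gives $B'\ge B-\theta H$. The budget then gives $H'\le(1+2\theta)H$.

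The budget also gives $B'-B\le(1+\theta)H$. So (8) yields $\delta\Delta\le2H$, that is, $\Delta\le2\theta^2B$.

Let $U$ be the set of vertices $v$ for which at least $(1-\theta)L$ of the tuples $x_{v,j}$ have no zero entry. The bound on $H'$ gives
$$|U|\le\frac{1+2\theta}{1-\theta}\,k\le(1+4\theta)k.$$

If $e$ has an endpoint outside $U$, then $\phi_{e,i}\ge\theta/2$ for all $i$. Such edges therefore carry at most $2\Delta/\theta\le4\theta B$ nonzero private variables in total. The edges inside $U$ carry at least $B'-4\theta B\ge(1-5\theta)B$ of them. Each edge carries at most $|Z|J=B/m$. Hence $U$ spans at least $(1-5\theta)m$ edges.

If $|U|>k$, repeatedly delete a vertex of minimum degree until $k$ vertices remain. Deleting one from a $j$-vertex multigraph keeps at least a $(j-2)/j$ fraction of the edges. Altogether we keep a fraction at least
$$\frac{k(k-1)}{|U|(|U|-1)}\ge(1-4\theta)(1-8\theta).$$
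We obtain at most $k$ vertices spanning at least $(1-17\theta)m$ edges.

**Conclusion.** Apply Lemma 9 with $\eta=\delta\theta H/2=\delta^2\theta^3B/2$. A $(1-\delta^2\theta^3/2)$-approximate solution of the resulting instance restricts to an assignment with $F\ge B-\delta\theta H$. It therefore yields a $(1-18\theta)$-approximate solution of the original DkS instance.

The new budget and the size blow-up are bounded by computable functions of $k$ and $\theta$. The required accuracy depends only on $\theta$ and $\Gamma$. So the reduction transfers both a PAS and an EPAS. ∎

## 5. The explicit criterion: proof of Theorem 2(2)

**Separable implies hub-free.** Consider any gadget. Since $g(y,0,x)=0$, every term of $g$ with positive weight is zero-free and has no pin or hub in a witness coordinate.

Given $(y,z,x)$, partition the support of $z$ by keeping distinct variables together exactly when their values are $\sim$-related. Write $z=\sum_jz_j$ accordingly. Applying (1) to each term gives $g(y,z,x)\le\sum_jg(y,z_j,0)$. Since $|z|=\sum_j|z_j|$, some $j$ has $\Phi(y,z_j,0)\ge\Phi(y,z,x)$.

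**Hub-free implies separable.** By Lemma 4, $\Gamma$ is accessible. We may assume that some zero-free function in $\Gamma$ is not identically zero, since otherwise (1) is trivial.

Then the indicator $[v=a]$ is an expression for every $a\ne0$. In the case of unary relations this is the hypothesis. In the Boolean case, put $v$ in a witness coordinate, put $0$ elsewhere, and rescale.

A *labelled set* is a finite set $Z$ with a nowhere-zero assignment $z^*$. A *profile* on $Z$ is a function of the form
$$\pi(A)=g_0(y^*,z^*|A)+\sum_{v\in A}c_v\qquad(A\subseteq Z).\tag{9}$$
Here the $c_v$ are arbitrary rationals, $y^*$ is a nowhere-zero assignment to some additional pins, and $g_0$ is an expression with $g_0(y,0)=0$ for all $y$. Profiles are closed under nonnegative rational combinations, by using disjoint sets of pins. A profile on $Z'\subseteq Z$ extends to $Z$ as $A\mapsto\pi(A\cap Z')$.

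Call a nonempty labelled set $Z$ *rigid* if it has a profile with $\pi(\varnothing)=\pi(Z)=0$ and $\pi(A)<0$ for all other $A$. Singletons are rigid. The union of two intersecting, consistently labelled rigid sets is rigid, as the sum of their profiles shows.

Define $a\sim b$ if some rigid set contains two distinct elements labelled $a$ and $b$. This relation is symmetric. It is also transitive: if $a\sim b$ and $b\sim c$, take two rigid sets showing this that intersect only in the element labelled $b$, and form their union.

Every block of a tuple $\alpha$, labelled by $\alpha$, is contained in a rigid set. This is clear for a singleton. For a larger block $\{u_1,\dots,u_s\}$, choose for each $j\ge2$ a rigid set containing $u_1$ and $u_j$, with these sets sharing only $u_1$. Their union is rigid.

Fix a zero-free $f\in\Gamma$, and let $T$ be the set of all its controls. Suppose that a labelled set $Z$ consists of the nonzero witness coordinates of $\alpha$, labelled by $\alpha$, together with some new elements. Then $A\mapsto f(\alpha|(A\cup T))$ is a profile on $Z$. To see this, use pins for the nonzero controls and the constant $0$ for the zero entries. Accessibility gives $g_0(y,0)=0$.

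**Claim A.** If $\alpha$ has blocks $B_1,\dots,B_t$, then $f(\alpha)\le\sum_jf(\alpha|(B_j\cup T))$.

*Proof.* This holds for $t=0$ by accessibility and for $t=1$ trivially. Take a counterexample with $t\ge2$ minimum. Choose disjoint rigid sets $Z_j\supseteq B_j$ with profiles $\pi_j$, and let $Z=\bigcup_jZ_j$. Consider the profile
$$\psi(A)=f(\alpha|(A\cup T))-\sum_jf(\alpha|(B_j\cup T))\frac{|A\cap Z_j|}{|Z_j|}.$$
We have $\psi(\varnothing)=0$ and $\psi(Z)>0$. By minimality of $t$, we have $\psi(A)\le0$ whenever $A$ is a union of some but not all of the $Z_j$.

For large $\Lambda$, the profile
$$\psi(A)-\psi(Z)\frac{|A|}{|Z|}+\Lambda\sum_j\pi_j(A\cap Z_j)$$
therefore vanishes at $\varnothing$ and $Z$ and is negative elsewhere. So $Z$ is rigid. But then the labels in $B_1$ are related to those in $B_2$, although these are different blocks. ∎

**Claim B.** Suppose that $\alpha$ has exactly one block $B$, and that $\alpha'$ is obtained from $\alpha$ by setting one control $c$ to $0$. Then $f(\alpha)\le f(\alpha')$.

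*Proof.* Suppose that $f(\alpha)>f(\alpha')$. Choose a rigid set $Z\supseteq B$ with a profile $\pi$ as in (9), and let $\lambda=\max_v|c_v|$.

Form a term $g_1$ from $f$. Put the variables of $B$ in their coordinates, a hub $x$ in coordinate $c$, new pins in the other nonzero controls, and $0$ elsewhere. Extend $y^*$ to the new pins using their values in $\alpha$, and let $Y$ be the set of all pins. Define a gadget by
$$h=\Lambda'\sum_{v\in Y}[y_v=y_v^*],$$
$$g=g_1+\Lambda\Big(g_0+\sum_{v\in Z}(c_v+\lambda)[z_v=z_v^*]\Big)+\Lambda'\sum_{v\in Z}[z_v=z_v^*].$$
We choose $\Lambda$ large first, and then $\Lambda'$ much larger.

The terms with $\Lambda'$ contribute $\Lambda'(|Y|+1)$ to the rate if $y=y^*$ and $z=z^*|A$ for some nonempty $A$. Otherwise they contribute at least $\Lambda'/|Z|$ less. So every maximizer has the former form. On such points,
$$\Phi=\text{constant}+\frac{\Lambda\pi(A)+g_1}{|A|}.$$
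Since $\Lambda$ is large, every maximizer has $A=Z$. There $g_1=f(\alpha)$ for $x=\alpha_c$, while $g_1=f(\alpha')<f(\alpha)$ for $x=0$. So no maximizer has $x=0$, which contradicts hub-freeness. ∎

Applying Claim A, and then Claim B repeatedly to each summand, gives (1). The last assertion of Theorem 2 follows from Theorem 1(2). ∎

## 6. Decidability: proof of Theorem 1(3)

We express the existence of a violating gadget by a first-order sentence over the reals. Such sentences are decidable by Tarski's theorem [11].

Fix a nonempty set $A\subseteq D\setminus\{0\}$. A *sort* is the constant $0$, a pair $(\text{pin},a)$ or $(\text{hub},a)$ with $a\in D$, or a pair $(\text{private},a)$ with $a\in A$. A *pattern* $p$ is a function $f\in\Gamma$ with a sort for each coordinate. Let $f_p^*$ be the value of $f$ on the values named by these sorts.

Call $p$ an *$h$-pattern* if it uses only pin sorts and $0$. Call it a *$g$-pattern* if $f$ vanishes whenever all coordinates of private sort or sort $0$ are zero. There are finitely many patterns.

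The real unknowns are:

- numbers $\nu_a>0$ for $a\in A$, with sum $1$;
- weights $u_p\ge0$ for the $h$-patterns;
- weights $w_p\ge0$ for the $g$-patterns.

Put $\Phi^*=\sum_p u_pf_p^*+\sum_p w_pf_p^*$.

Let $\mu$ assign a probability distribution on $D$ to each pin sort and each private sort. Let $f_p(\mu)$ be the expectation of $f$ when these coordinates are drawn independently according to $\mu$ and all other coordinates are $0$. Put
$$|\mu|=\sum_{a\in A}\nu_a\big(1-\mu_{(\text{private},a)}(0)\big).$$

We claim that $\Gamma$ is not hub-free if and only if there are $A,\nu,u,w$ and $\delta>0$ such that
$$\sum_pu_pf_p(\mu)+\frac1{|\mu|}\sum_pw_pf_p(\mu)\le\Phi^*-\delta\qquad\text{for all }\mu\text{ with }|\mu|>0.\tag{10}$$
After multiplication by $|\mu|$, this is a polynomial inequality. So the claim proves decidability.

**From a gadget to (10).** Take the normalized violating gadget of Section 4 and one of its maximizers. Give each variable the sort determined by its role and its value in this maximizer. Let $A$ be the set of values on $Z$, and let $\nu_a$ be the fraction of $Z$ with value $a$.

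Let $u_p$ be the total weight of the terms of $h$ with pattern $p$. Let $w_p$ be the corresponding total for $g$, divided by $|Z|$. Every term of $g$ with positive weight has a $g$-pattern, and $\Phi^*=\max\Phi=1$.

By (7), for all $y,z$,
$$|z|h(y)+g(y,z,0)\le(1-\delta)|z|.$$
Draw all pins and private variables independently according to $\mu$, take expectations, and divide by $|Z|\,|\mu|$. This gives (10).

**From (10) to a gadget.** All summands are nonnegative. Changing each unknown by a factor in $[1-\eta,1+\eta]$ thus changes both $\Phi^*$ and the left side of (10) by a factor $1\pm O(\eta)$, uniformly in $\mu$. After decreasing $\delta$, we may therefore assume that $\nu,u,w$ are rational.

Choose a large integer $\ell$ such that all $\ell\nu_a$ are integers. Take $\ell$ variables of each pin sort and each hub sort, and $\ell\nu_a$ variables of sort $(\text{private},a)$. Let $E_p$ be the average of the terms obtained by filling $p$ with distinct variables of the prescribed sorts. Then
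$$h=\sum_p u_pE_p,\qquad g=\ell\sum_p w_pE_p$$
form a gadget. Giving each variable the value named by its sort yields rate $\Phi^*$.

Now take any $y$ and $z\ne0$. Let $\mu$ record the distribution of values within each sort, so that $|\mu|=|z|/\ell$. Independent uniform choices of the at most $d$ variables of a pattern are distinct with probability $1-O(1/\ell)$. By nonnegativity,
$$E_p(y,z,0)\le(1+O(1/\ell))f_p(\mu).$$
Hence $\Phi(y,z,0)\le(1+O(1/\ell))(\Phi^*-\delta)<\Phi^*$ for large $\ell$. The gadget violates hub-freeness. ∎

## 7. A PAS without an EPAS: proof of Theorem 3

Let $D=\{0,1,2,3,4\}$. Define $R(a_1,a_2,a_3,b,c)=1$ exactly in the following cases.

- **(i)** $(a_1,a_2,a_3)$ is a permutation of $(1,2,3)$, and $b\ne0$.
- **(ii)** $(a_1,a_2,a_3)$ is $(4,4,0)$ or $(4,0,4)$.
- **(iii)** $(a_1,a_2,a_3)$ is a permutation of $(4,0,0)$, and $c=0$.

**The language $\{R\}$ is hub-free.** Consider any gadget. By (iii) and $g(y,0,x)=0$, the first three arguments of each term of $g$ with positive weight are private variables or $0$.

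Given $(y,z,x)$, let $z^0$ keep the entries of $z$ equal to $4$ and set the others to $0$. For $j=1,2,3$, let $z^j$ be $4$ wherever $z$ has a value in $\{1,2,3\}\setminus\{j\}$, and $0$ elsewhere. Then
$$|z|=|z^0|+\frac12\sum_{j=1}^3|z^j|.$$

A term satisfied through (i) is satisfied through (ii) at two of the points $(y,z^j,0)$, $j=1,2,3$. A term satisfied through (ii) or (iii) remains satisfied at $(y,z^0,0)$. Thus
$$g(y,z,x)\le g(y,z^0,0)+\frac12\sum_{j=1}^3g(y,z^j,0).$$
By averaging, some nonzero $z^j$ with $0\le j\le3$ has $\Phi(y,z^j,0)\ge\Phi(y,z,x)$. So $\{R\}$ is hub-free, and Theorem 1 gives a PAS.

**There is no EPAS unless $\mathsf{FPT}=\mathsf{W[1]}$.** Let $\rho$ be the sum of $R$ over the three cyclic shifts of $a=(a_1,a_2,a_3)$. Always $\rho\le3|a|$. When $c\ne0$, we have $\rho\le|a|$, with equality exactly in three cases:

- $a=(0,0,0)$;
- $a$ is a permutation of $(4,4,0)$;
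- $a$ is a permutation of $(1,2,3)$ and $b\ne0$.

Any two distinct triples in this list differ in at least two places.

We reduce from Multicolored Clique, which is $\mathsf{W[1]}$-hard [4]. Its input is a properly $k$-colored graph, and it asks for a clique containing all $k$ colors.

The *type* of a vertex is its color, and the type of an edge is its pair of colors. Number the $t=k+\binom k2$ types from $1$ to $t$, and put
$$\beta=3t+1,\qquad n_i=\beta^{t+1}+\beta^i,\qquad B=3\sum_{i=1}^tn_i,\qquad\Lambda=3B+7.$$

The budget is $B+2$. Introduce variables $y,y'$ and the terms $\Lambda R(y,0,0,0,0)$ and $\Lambda R(y',0,0,0,0)$. Each of these terms is satisfied exactly when its variable equals $4$.

For each vertex or edge of type $i$, create a *unit* consisting of three groups of $n_i$ variables. Add $n_i$ times the average of $\rho(a_1,a_2,a_3,b,y)$ over all choices of $a_j$ from the $j$-th group. For a vertex, use $b=y'$. For an edge $uv$, also average over $b\in\{x_u,x_v\}$, where $x_v$ is a fixed variable in the unit of $v$.

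If $y\ne4$ or $y'\neq4$, the value is at most $\Lambda+3(B+2)<2\Lambda$. If $y=y'=4$, each unit contributes at most its number of nonzero variables. So the optimum is at most $2\Lambda+B$.

A multicolored clique attains this value. Set $y=y'=4$, and give the three groups the values $1,2,3$ in the unit of each vertex and edge of the clique.

Conversely, suppose that the value $2\Lambda+B$ is attained. Then the units contain exactly $B$ nonzero variables, and every occurrence of $\rho$ satisfies $\rho=|a|$. Distinct triples with this property differ in at least two places, so each group is constant. A unit of type $i$ therefore has $0$, $2n_i$ or $3n_i$ nonzero variables.

Let the units of type $i$ have $c_in_i$ nonzero variables in total. Then
$$\sum_ic_in_i=3\sum_in_i<(3t+1)\beta^{t+1},$$
so $\sum_ic_i\le3t<\beta$. Comparing digits in base $\beta$ gives $c_i=3$ for every $i$.

Thus exactly one unit of each type is nonzero, and its groups carry a permutation of $(1,2,3)$. For a selected edge $uv$, equality in $\rho\le|a|$ forces $x_u\neq0$ and $x_v\ne0$. So both endpoints are selected, and the selected vertices form a multicolored clique.

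All objective values are multiples of $\gamma=1/(2\prod_in_i^2)$. Apply Lemma 9 with $\eta=\gamma/3$, and run an EPAS with $\varepsilon=\gamma/(3(2\Lambda+B))$. The restriction of its output has value $2\Lambda+B$ exactly when a multicolored clique exists. The budget, the accuracy and the size blow-up depend only on $k$. Hence an EPAS for $\{R\}$ implies $\mathsf{FPT}=\mathsf{W[1]}$. ∎

## References

1. A. Bulatov and D. Marx. Constraint satisfaction parameterized by solution size. *SIAM J. Comput.* 43, 2014.
2. V. Deineko, P. Jonsson, M. Klasson and A. Krokhin. The approximability of MAX CSP with fixed-value constraints. *J. ACM* 55, 2008.
3. R. Downey and M. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141, 1995.
4. M. Fellows, D. Hermelin, F. Rosamond and S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoret. Comput. Sci.* 410, 2009.
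5. P. Jain, L. Kanesh, F. Panolan, S. Saha, A. Sahu, S. Saurabh and A. Upasana. Parameterized approximation scheme for biclique-free Max $k$-Weight SAT and Max Coverage. *SODA*, 2023.
6. R. Kar, S. Saha and A. Sahu. Parameterized approximation of Max $k$-Weight CSP: A dichotomy for Boolean languages. arXiv:2610.39751, 2026.
7. P. Manurangsi. A note on Max $k$-Vertex Cover: Faster FPT-AS, smaller approximate kernel and improved approximation. *SOSA*, 2019.
8. P. Manurangsi. Improved FPT approximation scheme and approximate kernel for biclique-free Max $k$-Weight SAT: Greedy strikes back. *Theoret. Comput. Sci.*, 2025.
9. P. Manurangsi, A. Rubinstein and T. Schramm. The Strongish Planted Clique Hypothesis and its consequences. *ITCS*, 2021. arXiv:2011.05555.
10. F. Sellier. Parameterized matroid-constrained maximum coverage. *ESA*, 2023.
11. A. Tarski. *A Decision Method for Elementary Algebra and Geometry.* University of California Press, 1951.
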